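\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ok}{{\bf k}}
\newcommand{\OK}{{\bf K}}
\newcommand{\am}{{\bf a}^-}
\newcommand{\ap}{{\bf a}^+}
\newcommand{\Am}{{\bf A}^-}
\newcommand{\Ap}{{\bf A}^+}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\ot}{\otimes}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Closed formulas for intertwiners]
{Closed formulas for the 3D $K$ and the $G_2$ intertwiner\\
of quantized algebra of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

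\begin{abstract}
The intertwiners of the quantized algebra of functions $A_q(G)$ are
generated by three operators $R$, $K$ and $F$ attached to the cubic,
quartic and sextic Coxeter relations. Kuniba and Okado expressed $K$,
which solves the 3D reflection equation, as a fourfold sum of rational
functions, and asked for a formula showing that it is a polynomial in $q$.
For $F$ no closed formula has been known.
We give one, uniformly for $K$ and $F$, as a sum of products of
$q$-binomial coefficients. For $K$ it reduces to a triple sum.
We also write $K$ as a sixfold sum whose every term lies in $\Z[q]$,
which solves the problem of Kuniba and Okado, and $F$ as a finite sum
over words with the same property.
This yields explicit intertwiners for every simple $G$
and every pair of reduced expressions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The tetrahedron equation \cite{Zam} and the 3D reflection equation
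\cite{IK} are the basic conditions of integrability in three dimensions,
in the bulk and at a boundary. Their constant versions are
\begin{align*}
\sR_{356}\sR_{246}\sR_{145}\sR_{123}&=\sR_{123}\sR_{145}\sR_{246}\sR_{356},\\
\sR_{456}\sR_{489}\sK_{3579}\sR_{269}\sR_{258}\sK_{1678}\sK_{1234}
&=\sK_{1234}\sK_{1678}\sR_{258}\sR_{269}\sK_{3579}\sR_{489}\sR_{456}.
\end{align*}
A solution of both comes from the quantized algebra of functions
$A_q(G)$. We first recall how, and what is known about its explicit form.

Soibelman \cite{So} attached an irreducible $A_q(G)$ module
$\pi_{i_1}\ot\cdots\ot\pi_{i_r}$, a tensor product of Fock spaces,
to each reduced expression $s_{i_1}\cdots s_{i_r}$ in the Weyl group.
Two expressions of the same element give isomorphic modules.
The isomorphism, called the intertwiner, factorizes along the Coxeter
relations. Apart from transpositions there are thus only three building
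blocks $\sR$, $\sK$ and $\sF$, which belong to
$A_2$, $C_2$ and $G_2$. Kapranov and Voevodsky \cite{KV} saw that
$\sR$ solves the tetrahedron equation, and Kuniba and Okado \cite{KO}
introduced $\sK$ and derived the 3D reflection equation.
By a theorem of Kuniba, Okado and Yamada \cite{KOY}, the same operators are
the transition matrices between the PBW bases of $U_q^+(\mathfrak g)$.

The matrix elements of $\sR$ are single sums. For $\sK$, the main formula
of \cite[Th.~3.4]{KO} is a fourfold sum of ratios of $q$-factorials.
It was proved separately in \cite[Th.~3.5]{KO} that the result
lies in $\Z[q]$, and a formula in which this is manifest was asked for there.
Kuniba and Maruyama \cite{KM} later expressed $\sK$ through a family of
polynomials in four variables. The coefficients of these polynomials are
triple sums, and denominators and negative powers of $q$ remain in
the formula for $\sK$. More recently Inoue and Kuniba \cite{InK} found a
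solution of the 3D reflection equation made of ten quantum dilogarithms,
which they expect to specialize to $\sK$.
For $\sF$ the absence of a closed formula is noted in \cite{K}, and
to our knowledge none has appeared since. The type $G_2$ is likewise
left out of the result of Garoufalidis and L\^e
\cite[Prop.~7.3]{GL} that PBW transition matrices are $q$-holonomic.

In this paper we settle both problems.
Theorem \ref{th:main} is a closed formula valid for $\sK$ and $\sF$ alike.
Here \emph{closed} means a sum of products of powers of $q$ and
$q$-factorials or their inverses, in which the number of summations does
not depend on the occupation numbers. All its terms are Laurent polynomials.
For $\sK$ it collapses to a triple sum of products of five $q$-binomial
coefficients (Theorem \ref{th:K3}).
Theorem \ref{th:word} is a second formula for $\sK$ and $\sF$ whose terms all
lie in $\Z[q]$. For $\sK$ we bring it to a closed form
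(Theorem \ref{th:K6}). Consequently, for every simple $G$ other than $G_2$,
each intertwiner has a formula that is closed and manifestly
polynomial at once. For $G_2$ we obtain these two properties from two
different formulas, and we have not been able to combine them.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
 & known before & terms in $\Z[q,q^{-1}]$ & terms in $\Z[q]$\\
\hline
$\sK$ & 4-fold sum \cite{KO} & 3-fold sum (Th.~\ref{th:K3})
& 6-fold sum (Th.~\ref{th:K6})\\
$\sF$ & no closed formula & 16-fold sum (Th.~\ref{th:main})
& sum over words (Th.~\ref{th:word})
\end{tabular}
\vspace{0.2cm}
\caption{Formulas for $\sK$ and $\sF$.}
\end{table}

The idea behind Theorem \ref{th:main} is that all the Fock spaces but one
combine into a $U_q(\mathfrak{sl}_2)$ module, and that the intertwiner
is the $L$ operator of this module. Reversing the tensor product exchanges
$e$ and $f$, so only the action of $f$ has to be computed,
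and this takes nothing but rank one identities.
Some ingredients are known in other forms.
Lemma \ref{le:L} is the Gauss decomposition of the universal
$T$ matrix (cf.\ \cite{FG}) evaluated on the Fock space.
The vectors $w_A$ of Appendix \ref{app:main} are of the kind used to compare
Fock spaces with PBW bases in \cite{T,O}, and the $\mathfrak{sl}_2$ action
on quantum Schubert cells has been related to braid symmetries in \cite{BG}.
Our proofs rely only on Soibelman's theorem and standard facts on
$U_q(\mathfrak g)$ modules.

The paper is arranged as follows.
Section \ref{sec:A} fixes the conventions and treats the $L$ operators.
Section \ref{sec:CG} states the two uniform formulas, and
Section \ref{sec:Sp} specializes them to the 3D $K$.
Section \ref{sec:G} draws the consequences for general $G$.
Theorems \ref{th:word}, \ref{th:main} and \ref{th:K6} are proved,
in this order, in Appendices \ref{app:word}, \ref{app:main} and \ref{app:K6}.

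Throughout, $q$ is an indeterminate, $(q)_n=\prod_{j=1}^n(1-q^j)$ and
\[
[n]_q=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad
\qb{n}{r}_q=\prod_{j=1}^r\frac{[n-j+1]_q}{[j]_q}\in\Z[q,q^{-1}]
\quad(n\in\Z,\ r\ge0).
\]
The last symbol is $0$ for $r<0$. Its upper entry may be negative.
We use the standard identities \cite[\S1.3]{L}
\begin{gather}
\qb{n+r}{r}_q=(-1)^r\qb{-n-1}{r}_q,\qquad
\qb{x+y}{\mu}_q=\sum_{t+t'=\mu}q^{yt-xt'}\qb{x}{t}_q\qb{y}{t'}_q,
\label{vdm}\\
\sum_{s=0}^n(-1)^sq^{s(n-1)}\qb{n}{s}_q=\delta_{n,0}\quad(n\ge0).
\label{alt}
\end{gather}

\section{Quantized algebra of functions}\label{sec:A}

\subsection{Representations $\pi_i$}
Let $G$ be a simply connected simple Lie group with Lie algebra
$\mathfrak g$. We write $\alpha_i,h_i,\varpi_i$ for the simple roots,
simple coroots and fundamental weights, and set
$a_{ij}=\langle h_i,\alpha_j\rangle$ and $q_i=q^{|\alpha_i|^2/2}$,
where $|\alpha|^2=2$ for short roots.
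The algebra $U_q(\mathfrak g)$ has the usual generators
$e_i,f_i,k_i^{\pm1}$ and the coproduct
\[
\Delta e_i=e_i\ot1+k_i\ot e_i,\qquad
\Delta f_i=f_i\ot k_i^{-1}+1\ot f_i,\qquad \Delta k_i=k_i\ot k_i.
\]
The divided powers $e_i^{(r)},f_i^{(r)}$ are $0$ for $r<0$.
All $U_q(\mathfrak g)$ modules are finite dimensional of type 1.
Their matrix coefficients $t_{rs}$ span $A_q(G)$. The product is dual
to $\Delta$, and the coproduct sends $t_{rs}$ to $\sum_pt_{rp}\ot t_{ps}$.

On the Fock space $\mathcal F_{q_i}=\bigoplus_{m\ge0}\mathbb C(q)|m\rangle$
the $q$-oscillators act by
\[
\ap|m\rangle=|m+1\rangle,\qquad
\am|m\rangle=(1-q_i^{2m})|m-1\rangle,\qquad
\ok|m\rangle=q_i^m|m\rangle .
\]
The dual basis is normalized by $\langle m|n\rangle=\delta_{m,n}$.
To define the representation $\pi_i$ of $A_q(G)$ on $\mathcal F_{q_i}$,
one restricts a matrix coefficient to
$U_{q_i}(\mathfrak{sl}_2)=\langle e_i,f_i,k_i^{\pm1}\rangle$, and represents
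the coefficients of the two dimensional module, with the basis
$v_+=e_iv_-,\ v_-$, by the matrix
\begin{equation}\label{L2}
\mathsf L=\begin{pmatrix}\am&\ok\\-q_i\ok&\ap\end{pmatrix}.
\end{equation}

\begin{theorem}[\cite{So}; see also \cite{KOY,O}]\label{th:so}
If $s_{i_1}\cdots s_{i_r}=s_{j_1}\cdots s_{j_r}$ are reduced expressions,
then $\pi_{i_1}\ot\cdots\ot\pi_{i_r}$ and $\pi_{j_1}\ot\cdots\ot\pi_{j_r}$
are irreducible, and there is a unique isomorphism between them sending
$|0,\dots,0\rangle$ to $|0,\dots,0\rangle$.
\end{theorem}

\subsection{$L$ operators}
For a module $V$ with matrix coefficients $t_{rs}$, let
$L^{(i)}\in\mathrm{End}(V\ot\mathcal F_{q_i})$ be the matrix with
the entries $L^{(i)}_{rs}=\pi_i(t_{rs})$. Its elements with respect to the
Fock space are denoted by
$L^{(i)}(m,n)=\langle m|L^{(i)}|n\rangle\in\mathrm{End}(V)$.

\begin{lemma}\label{le:L}
Let $x\in V$ have weight $\nu$ and put $h=\langle h_i,\nu\rangle$. Then
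\begin{equation}\label{Lmn}
L^{(i)}(m,n)\,x=\sum_{r-s=n-m-h}(-1)^sq_i^{mr+(n+1)s}e_i^{(r)}f_i^{(s)}x
\qquad(m,n\ge0).
\end{equation}
The right hand side vanishes for $m<0\le n$.
\end{lemma}

\begin{proof}
Drop the index $i$, call the operator on the right $X(m,n)$, and put
$L(m,n)=0$ for $m<0$. On the trivial module both are $\delta_{m,n}$.
The coproduct gives
\begin{align*}
f^{(s)}(x\ot v_+)&=q^{-s}f^{(s)}x\ot v_++f^{(s-1)}x\ot v_-,&
f^{(s)}(x\ot v_-)&=q^{s}f^{(s)}x\ot v_-,\\
e^{(r)}(x\ot v_-)&=e^{(r)}x\ot v_-+q^{r-1+h}e^{(r-1)}x\ot v_+,&
e^{(r)}(x\ot v_+)&=e^{(r)}x\ot v_+.
\end{align*}
Inserting these and shifting $r$ and $s$, we get
\begin{align*}
X(m,n)(x\ot v_-)&=q^nX(m,n)x\ot v_++X(m,n+1)x\ot v_-,\\
X(m,n)(x\ot v_+)&=(1-q^{2n})X(m,n-1)x\ot v_+-q^{n+1}X(m,n)x\ot v_-.
\end{align*}
By (\ref{L2}) the operators $L(m,n)$ obey the same rule for $n\ge0$.
So they agree with $X(m,n)$ on all tensor powers of the two dimensional
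module, hence on every $U_q(\mathfrak{sl}_2)$ module.
\end{proof}

Let $M^{(i)}$ be the $L$ operator of the module obtained by twisting $V$
with the automorphism
$\omega:e_i\leftrightarrow f_i,\ k_i\mapsto k_i^{-1}$.

\begin{lemma}\label{le:M}
One has $\sum_rL^{(i)}_{rs}M^{(i)}_{cr}=\delta_{s,c}$. Equivalently,
$\sum_{l\ge0}M^{(i)}(l,n)L^{(i)}(m,l)=\delta_{m,n}$.
\end{lemma}

\begin{proof}
For the two dimensional module, $M$ is (\ref{L2}) rotated by $180^\circ$,
and the claim consists of the oscillator relations.
Since $\omega$ reverses the coproduct, the entries of $L$ and $M$ for a
tensor product are $L_{rs}L_{r's'}$ and $M_{c'r'}M_{cr}$.
Thus the identity passes to tensor products and their summands.
\end{proof}

\section{$C_2$ and $G_2$ cases}\label{sec:CG}

\subsection{Intertwiner $\sX$}
From now on $\mathfrak g$ is $C_2$ or $G_2$, except in Section \ref{sec:G}.
We put $\kappa=2$ or $3$ accordingly, and $\ell=2\kappa-1$.
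The root $\alpha_1$ is short, so $(q_1,q_2)=(q,q^\kappa)$ and
$(a_{12},a_{21})=(-\kappa,-1)$.
Set $i_k=2$ for even $k$ and $i_k=1$ for odd $k$.
The Coxeter relation
$s_{i_0}\cdots s_{i_\ell}=s_{i_\ell}\cdots s_{i_0}$ yields an intertwiner.
Composing it with the reversal of the tensor components gives an operator
$\sX$ on $\mathcal F_{q_{i_0}}\ot\cdots\ot\mathcal F_{q_{i_\ell}}$.
It is characterized by $\sX|0,\dots,0\rangle=|0,\dots,0\rangle$ and
\begin{equation}\label{LLX}
L_0L_1\cdots L_\ell\,\sX=\sX\,L_\ell\cdots L_1L_0
\qquad\text{for every module } V,
\end{equation}
where $L_k$ is $L^{(i_k)}$ acting on $V$ and the $k$th Fock space.
We write $\sX|{\bf b}\rangle=\sum_{\bf a}\sX^{\bf a}_{\bf b}|{\bf a}\rangle$
with ${\bf a}=(a_0,\dots,a_\ell)$ and ${\bf b}=(b_0,\dots,b_\ell)$.
For $C_2$ this is the parameter-free operator $\sK$ of \cite{KO},
and for $G_2$ it is the parameter-free operator $\sF$ of \cite{KOY}.

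Let $V_1$ be the irreducible module of highest weight $\varpi_1$.
Its dimension is $D=4$ or $7$.
Starting from a lowest weight vector $v_D$ we take the basis
\begin{align*}
C_2:\ &v_3=e_1v_4,\ \ v_2=e_2v_3,\ \ v_1=e_1v_2,\\
G_2:\ &v_6=e_1v_7,\ \ v_5=e_2v_6,\ \ v_4=qe_1v_5,\ \ v_3=e_1^{(2)}v_5,
\ \ v_2=e_2v_3,\ \ v_1=e_1v_2.
\end{align*}
By Lemma \ref{le:L} the $L$ operators of $V_1$ are the block diagonal matrices
\begin{equation}\label{blocks}
\begin{aligned}
C_2:\quad&L^{(1)}=\mathrm{diag}(\mathsf L,\mathsf L),
&&L^{(2)}=\mathrm{diag}(1,\mathsf L,1),\\
G_2:\quad&L^{(1)}=\mathrm{diag}(\mathsf L,\mathsf L',\mathsf L),
&&L^{(2)}=\mathrm{diag}(1,\mathsf L,1,\mathsf L,1),
\end{aligned}
\end{equation}
where $\mathsf L$ is (\ref{L2}) with the relevant $q_i$, and
\[
\mathsf L'=\begin{pmatrix}
(\am)^2&(1+q^2)\ok\am&\ok^2\\
-q\ok\am&1-(1+q^2)\ok^2&\ap\ok\\
q^2\ok^2&-q(1+q^2)\ap\ok&(\ap)^2
\end{pmatrix}.
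\]
The matrix $M^{(i)}$ is obtained by rotating each block by $180^\circ$.

\begin{lemma}[cf.\ \cite{KO,KOY}]\label{le:inv}
$\sX^2=1$.
\end{lemma}

\begin{proof}
There is a diagonal scalar matrix $C=\mathrm{diag}(C_r)$ such that the
transpose of each matrix $L^{(i)}$ in (\ref{blocks}) is $CL^{(i)}C^{-1}$.
Indeed, take $C_r/C_{r+1}=-q_i$ on each block $\mathsf L$, and
$C_3/C_4=-q/(1+q^2)$, $C_4/C_5=-q(1+q^2)$ on $\mathsf L'$.
Transposing (\ref{LLX}) in $V_1$ then shows that $\sX^{-1}$ satisfies
(\ref{LLX}) for $V_1$. The coefficients of $V_1$ generate $A_q(G)$, so
$\sX^{-1}=\sX$ by uniqueness.
\end{proof}

\subsection{Closed formula}
Let $\epsilon_0,\dots,\epsilon_\ell$ be the standard basis of $\Z^{\ell+1}$.
For $1\le l<\ell$ and $g=(g_0,\dots,g_\ell)\in\Z^{\ell+1}$ set
\begin{gather*}
\eta_l=\epsilon_{l-1}+a_{i_li_{l+1}}\epsilon_l+\epsilon_{l+1},\qquad
\hat g=(g_0+h(g),\,g_\ell,\dots,g_1),\\
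h(g)=\begin{cases}g_1-g_3&(C_2),\\ g_1+g_2-g_4-g_5&(G_2).\end{cases}
\end{gather*}
For $0\le k\le\ell-2$ we define matrices $\Lambda^\pm_k$ with rows and
columns indexed by $\Z^{\ell+1}$. Put $p=\lfloor(\ell-k)/2\rfloor$.
The element $\Lambda_k^\pm(g,g')$ is zero unless
\begin{equation}\label{shift}
g'=g+\sum_{r=1}^ps_r\eta_{k+2r-1},\qquad s_1\ge\dots\ge s_p\ge s_{p+1}:=0,
\end{equation}
in which case
\begin{equation}\label{Lam}
\begin{gathered}
\Lambda^-_k(g,g')=(-q_{i_k}^{g_k+1})^{s_1}\,\Xi_k,\qquad
\Lambda^+_k(g,g')=q_{i_k}^{s_1(g_k+s_1)}\,\Xi_k,\\
\Xi_k=\prod_{r=1}^p\qb{g_{k+2r}+s_r}{s_r-s_{r+1}}_{q_{i_k}}.
\end{gathered}
\end{equation}
Finally we form the matrix products
\begin{equation}\label{W}
W^\pm=\begin{cases}
\Lambda^-_1\Lambda^\pm_0\Lambda^+_1&(C_2),\\
\Lambda^-_3\Lambda^-_2\Lambda^-_1\Lambda^\pm_0
\Lambda^+_1\Lambda^+_2\Lambda^+_3&(G_2).
\end{cases}
\end{equation}
Their elements are finite sums, because the $\eta_l$ are linearly independent
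and enter with nonnegative coefficients. Here is our main result.

\begin{theorem}\label{th:main}
For $C_2$ and $G_2$ and all ${\bf a},{\bf b}\in\Z_{\ge0}^{\ell+1}$,
\begin{equation}\label{main}
\sX^{\bf a}_{\bf b}=\sum_{g\in\Z_{\ge0}^{\ell+1}}
W^-({\bf a},g)\,W^+(\hat g,{\bf b}).
\end{equation}
Moreover $W^+(g,{\bf b})=0$ if one of $g_1,\dots,g_\ell$ is negative.
\end{theorem}

The proof is given in Appendix \ref{app:main}.
The shifts $\eta_l$ and the map $g\mapsto\hat g$ preserve the two quantities
\begin{equation}\label{cons}
\begin{aligned}
C_2:\quad&g_0+g_1+g_2,&&\deg g:=g_1+2g_2+g_3,\\
G_2:\quad&g_0+g_1+2g_2+g_3+g_4,&&\deg g:=g_1+3g_2+2g_3+3g_4+g_5.
\end{aligned}
\end{equation}
This makes the sum over $g$ finite and gives the conservation law of $\sX$.
Each term of (\ref{main}) is a signed power of $q$ times a product of
$q$-binomial coefficients.

For $G_2$ the data (\ref{shift})--(\ref{Lam}) are as follows,
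with $(s_1,s_2)=(s,t)$.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
k&q_{i_k}&g'-g&\Xi_k\\ \hline
0&q^3&(s,-3s,s+t,-3t,t,0)&\qb{g_2+s}{s-t}_{q^3}\qb{g_4+t}{t}_{q^3}\\
1&q&(0,s,-s,s+t,-t,t)&\qb{g_3+s}{s-t}_{q}\qb{g_5+t}{t}_{q}\\
2&q^3&(0,0,s,-3s,s,0)&\qb{g_4+s}{s}_{q^3}\\
3&q&(0,0,0,s,-s,s)&\qb{g_5+s}{s}_{q}
\end{array}
\]
Each $W^\pm$ contains ten variables. The requirement of ending at ${\bf b}$
fixes four of the twenty, so $\sF$ is a 16-fold sum.

\begin{example}
Take ${\bf a}=(1,1,0,0,0,3)$ and ${\bf b}=(0,1,0,1,0,1)$ in type $G_2$.
The contributions to (\ref{main}) come from $g={\bf a}$ and $g=(2,0,0,0,0,4)$.
The values of $W^-({\bf a},g)$ are $1$ and $-q^6[4]_q$, and those of
$W^+(\hat g,{\bf b})$ are $q$ and $q^4$. Thus
\[
\sF^{110003}_{010101}=q-q^{10}[4]_q=q(1+q^2+q^4)(1-q^2-q^8).
\]
\end{example}

\subsection{Polynomial formula}
Consider words in the letters $1,\dots,D$. For $1\le k\le\ell$ and $n\ge0$
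define the word $\theta_k(n)$ by the following table, where an exponent
means repetition.
\[
\begin{array}{c|ccccc}
k&1&2&3&4&5\\ \hline
C_2&4^n&3^n&2^n&&\\
G_2&7^n&6^n&5^{\lfloor n/2\rfloor}4^{\,n-2\lfloor n/2\rfloor}&3^n&2^n
\end{array}
\]
Using the matrices $M^{(i)}$ of $V_1$, define linear operators on
the span of the words by
\begin{equation}\label{Gam}
\Gamma_k^n(c_1\cdots c_p)=\sum_{r_1,\dots,r_p=1}^D\ \sum_{n'\ge0}
\langle n'|M^{(i_k)}_{c_pr_p}\cdots M^{(i_k)}_{c_1r_1}|n\rangle\;
r_1\cdots r_p\,\theta_k(n').
\end{equation}
Let $T_r=(L_0L_1\cdots L_\ell)_{rD}$ be the entries in the last column of
the product of the matrices (\ref{blocks}).
We put $T(r_1\cdots r_p)=T_{r_1}\cdots T_{r_p}$ and extend this linearly.

\begin{theorem}\label{th:word}
For $C_2$ and $G_2$ one has, with $\emptyset$ the empty word,
\begin{equation}\label{word}
\sX^{\bf a}_{\bf b}=\langle{\bf a}|\,
T\bigl(\Gamma_\ell^{b_\ell}\cdots\Gamma_2^{b_2}\Gamma_1^{b_1}\emptyset\bigr)
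\,|b_0,0,\dots,0\rangle .
\end{equation}
\end{theorem}

The proof is given in Appendix \ref{app:word}.
When expanded, (\ref{word}) is a finite sum of products of matrix elements
of $\mathsf L$ and $\mathsf L'$. These consist of the factors
$\pm q^j$, $1-q^j$, $1+q^2$ and $1-(1+q^2)q^{j}$ with $j\ge0$.
So every term lies in $\Z[q]$.
The length of the words, however, grows with ${\bf b}$.

\section{$\mathrm{Sp}$ case}\label{sec:Sp}

For $C_2$ we label the elements of $\sX=\sK$ as in \cite{KO}:
\[
\sK|a,i,b,j\rangle=\sum_{c,m,d,n}\sK^{cmdn}_{a\,i\,b\,j}|c,m,d,n\rangle .
\]
By (\ref{cons}) they vanish unless
\begin{equation}\label{claw}
c+m+d=a+i+b,\qquad m+2d+n=i+2b+j .
\end{equation}

\subsection{Triple sum for 3D $K$}

\begin{theorem}\label{th:K3}
Under the condition (\ref{claw}),
\begin{equation}\label{K3}
\begin{split}
\sK^{cmdn}_{a\,i\,b\,j}=\sum_{\lambda,\nu,s\ge0}
&(-1)^{\lambda+s}q^{(m+1)\lambda+2(c+1)s+2ar+i\nu}\\
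&\times\qb{n+\lambda}{\lambda}_q\qb{d-\lambda+s}{s}_{q^2}
\qb{n-m+2s}{\mu}_q\qb{b+\nu}{r}_{q^2}\qb{j}{\nu}_q,
\end{split}
\end{equation}
where $r=s+a-c-m+n$ and $\mu=2s+j-m-\lambda-\nu$.
\end{theorem}

The sum is finite, since a nonzero term has $\nu\le j$, $r\le b+\nu$ and
$\mu\ge0$.

\begin{proof}
By the last assertion of Theorem \ref{th:main}, the sum (\ref{main}) may
be taken over all $g\in\Z^4$. Let $\lambda,s,t,t',r,\nu$ be the variables
of its six factors $\Lambda$, from left to right.
The first two factors lead from $(c,m,d,n)$ to
\[
g=(c+s,\ m+\lambda-2s,\ d-\lambda+s,\ n+\lambda).
\]
They supply the sign, the first two powers of $q$ and the first two
binomials of (\ref{K3}). The next two factors lead to
$\hat g+\mu\eta_2$ with $\mu=t+t'$. By (\ref{vdm}), their total weight for
fixed $\mu$ is
\begin{align*}
&\sum_{t+t'=\mu}q^{t(g_1+t)}\qb{g_3+t}{t}_q
(-q^{g_3+t+1})^{t'}\qb{g_1+\mu}{t'}_q\\
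&\quad=(-1)^\mu\sum_{t+t'=\mu}q^{t(g_1+\mu)+t'(g_3+1)}
\qb{-g_3-1}{t}_q\qb{g_1+\mu}{t'}_q=\qb{g_3-g_1}{\mu}_q .
\end{align*}
The last two factors contribute $q^{2ar}\qb{b+\nu}{r}_{q^2}$ and
$q^{i\nu}\qb{j}{\nu}_q$. Under (\ref{claw}), the end point is $(a,i,b,j)$
exactly when its first and last entries are $a$ and $j$.
This gives the stated values of $r$ and $\mu$.
\end{proof}

\subsection{Polynomial formula for 3D $K$}
For nonnegative integers we set
\[
\langle n_1,\dots,n_k;s\rangle=
\frac{(q^2)_{n_1+\dots+n_k+2s}}{(q^2)_{n_1}\cdots(q^2)_{n_k}(q^4)_s},
\qquad \langle n_1,\dots,n_k\rangle=\langle n_1,\dots,n_k;0\rangle .
\]
This is a $q^2$-multinomial coefficient multiplied by
$\prod_{l=1}^s(1-q^{4l-2})$, so it belongs to $\Z[q^2]$.

\begin{theorem}\label{th:K6}
Under the condition (\ref{claw}),
\begin{equation}\label{K6}
\begin{split}
\sK^{cmdn}_{a\,i\,b\,j}=\sum_{r,t,y,p,\alpha,s\ge0}
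&(-1)^{t+y+\beta}q^{\phi}\,
\langle r,i-r\rangle\langle t,b-t\rangle\langle x,y\rangle
\langle p,\alpha,\beta;s\rangle\langle m_0,n_0;d_0\rangle\\
&\times\frac{(q^2)_j}{(q^2)_{j-r}}\,
\frac{(q^2)_{m-x+\alpha}}{(q^2)_{m-x}}\,
\frac{(q^4)_{c_0+m_0+d_0}}{(q^4)_{c_0}},
\end{split}
\end{equation}
where
\begin{gather*}
x=r+t-y,\qquad \beta=i+b-r-t-p-\alpha-2s,\\
(c_0,m_0,d_0,n_0)=(c-p-\alpha-s,\ m-x+\alpha-\beta,\ d-y-\alpha-s,\ n-x-p),\\
\begin{aligned}
\phi={}&(i-r)(j-r)+t(i+j-2r+1)+y(m+n-2x+1)+p(m-x)+\alpha n_0\\
&+\beta(2c_0+2d_0+n_0+2)+2s(s+c_0+d_0+n_0+1)+2c_0(d_0+n_0)+m_0n_0 .
\end{aligned}
\end{gather*}
The sum is restricted by
$i-r,\ j-r,\ b-t,\ x,\ m-x,\ \beta,\ c_0,\ m_0,\ d_0,\ n_0\ge0$.
\end{theorem}

The proof is given in Appendix \ref{app:K6}.
In the range of summation, $\phi$ is a sum of products of nonnegative
integers, and each of the three fractions is a product of factors $1-q^{2l}$.
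Hence every term of (\ref{K6}) lies in $\Z[q]$.
This solves the problem posed after \cite[Th.~3.5]{KO}.

\begin{example}
For $\sK^{3011}_{2110}$, the formulas (\ref{K3}) and (\ref{K6}) read
\begin{align*}
&1-q^{12}[2]_{q^2}[3]_q+q^{13}[2]_q[3]_q,\\
&(1-q^4)(1-q^8)+q^4-q^{12}(1-q^4)+q^{14}(1-q^2).
\end{align*}
Both equal $1-q^8+q^{14}$, the value in \cite[Ex.~3.6]{KO}.
\end{example}

\section{General $G$ case}\label{sec:G}

\begin{corollary}\label{co:G}
Let $G$ be simple, and fix two reduced expressions of an element of its
Weyl group. The matrix elements of their intertwiner are given by a closed
formula with all terms in $\Z[q,q^{-1}]$, and by a finite sum with all terms
in $\Z[q]$. If $G\ne G_2$, the latter is also a closed formula.
\end{corollary}

\begin{proof}
Join the two expressions by Coxeter relations. By Theorem \ref{th:so}, the
intertwiner is the product of those for the individual steps, and each
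step involves only a rank 2 subalgebra. Up to permutations of the components
and the replacement of $q$ by a power, the factors are therefore
$\sR$, $\sK$ and $\sF$. Inverses give nothing new, by Lemma \ref{le:inv} and
$\sR^{-1}=\sR$ \cite[Prop.~2.4]{KO}. The operator $\sF$ occurs only for $G_2$.
For $\sK$ and $\sF$ we apply Theorems \ref{th:K6}, \ref{th:main} and
\ref{th:word}. For $\sR$, the second iterated recursion in the proof of
\cite[Th.~2.3]{KO}, combined with that theorem at $j=0$, gives
\[
\sR^{abc}_{ijk}=\delta_{a+b,i+j}\delta_{b+c,j+k}\sum_{r+t=b}
(-1)^tq^{(i-r)(k-r)+t(i+k-2r+1)}
\langle r,i-r\rangle\langle t,j-t\rangle\frac{(q^2)_k}{(q^2)_{k-r}}
\]
with $0\le r\le\min(i,k)$ and $0\le t\le j$. Its terms lie in $\Z[q]$.
\end{proof}

\begin{corollary}\label{co:hol}
The element $\sF^{\bf a}_{\bf b}$ is a $q$-holonomic function of its
twelve indices.
\end{corollary}

\begin{proof}
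By Theorem \ref{th:main} it is a multisum, finite for each
${\bf a},{\bf b}$, of a product of the following factors: signs, powers of
$q$ with quadratic exponents, delta and step functions, and binomials in
base $q$ or $q^3$ with linear arguments. These are $q$-holonomic, and
products and such multisums preserve this property \cite[\S\S2.2--2.3]{GL}.
\end{proof}

Since $\sF$ is the transition matrix between the two PBW bases of
$U_q^+(G_2)$ \cite{KOY}, this supplies the case excluded from
\cite[Prop.~7.3]{GL}.

Two questions remain. We do not know whether $\sF$ has a closed formula with
all terms in $\Z[q]$, and we do not claim that the numbers of summations in
Table 1 are minimal.

\appendix
\section{Proof of Theorem \ref{th:word}}\label{app:word}

By (\ref{Lmn}), the operator $L^{(i)}(a,0)$ changes weights by
\begin{equation}\label{wt}
\nu\mapsto s_i\nu-a\alpha_i .
\end{equation}

{\em Step 1}. We show that
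\begin{equation}\label{base}
\sX|b,0,\dots,0\rangle=|b,0,\dots,0\rangle .
\end{equation}
Let $x$ be an extremal weight vector of weight $\nu$ with
$h=\langle h_i,\nu\rangle\le0$. Then $f_ix=0$. So (\ref{Lmn}) gives
$L^{(i)}(-h,0)x=x$, and $L^{(i)}(0,0)x=e_i^{(-h)}x$ is a nonzero extremal
vector. Take the irreducible module with lowest weight vector $v'$ of weight
$-b\varpi_2$, and put $\Omega=L^{(i_1)}(0,0)\cdots L^{(i_\ell)}(0,0)$.
The word $i_1\cdots i_\ell$ is a palindrome, and it represents $-s_2$.
Hence $\Omega v'$ is a nonzero extremal vector of weight
$b\varpi_2-b\alpha_2$.

Apply (\ref{LLX}) to $v'\ot|0,\dots,0\rangle$. By (\ref{wt}), the vector
accompanying $|{\bf a}\rangle$ on the left has weight
$b\varpi_2-\sum_ka_k\gamma_k$, where $\gamma_0,\dots,\gamma_\ell$ are the
positive roots in some order with $\gamma_0=\alpha_2$.
The same holds for the vector accompanying $\sX|{\bf a}\rangle$ on the right.
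So the part of weight $b\varpi_2-b\alpha_2$ reads
\[
L^{(2)}(b,0)\Omega v'\ot|b,0,\dots,0\rangle
=\Omega L^{(2)}(b,0)v'\ot\sX|b,0,\dots,0\rangle .
\]
The operator $L^{(2)}(b,0)$ fixes both $v'$ and $\Omega v'$,
and (\ref{base}) follows.

\smallskip
{\em Step 2}. For $V_1$ put $u^{(k)}_r=(L_k\cdots L_1)_{rD}$, which acts on the
Fock spaces $1,\dots,k$. In particular $u_r^{(0)}=\delta_{r,D}$.
To a word we attach the vector
\[
[r_1\cdots r_p]_k=u^{(k)}_{r_1}\cdots u^{(k)}_{r_p}|0,\dots,0\rangle .
\]
Let $(\sigma_0,\dots,\sigma_\ell)$ be $(4,3,2,1)$ for $C_2$ and
$(7,6,5,3,2,1)$ for $G_2$. The indices $\sigma_k,\dots,\sigma_{k-1}$ form a
block of $L^{(i_k)}$ in (\ref{blocks}). By induction on $k$, we have
$u^{(k)}_r=0$ for $r<\sigma_k$, and
\[
u^{(k)}_r=u^{(k-1)}_{\sigma_{k-1}}\ot L^{(i_k)}_{r\sigma_{k-1}}
\qquad(\sigma_k\le r\le\sigma_{k-1}).
\]
Thus $u^{(k)}_{\sigma_k}$ is a product of $\ok$'s and fixes the vacuum.
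The last columns of $\mathsf L$ and $\mathsf L'$ now give
$[\theta_k(n)]_k=|0,\dots,0,n\rangle$.

Lemma \ref{le:M} yields $u^{(k-1)}_c=\sum_ru^{(k)}_rM_{cr}$, where
$M=M^{(i_k)}$ acts on the $k$th space and so commutes with $u^{(k-1)}$.
Using this successively from the left, we get
\[
u^{(k-1)}_{c_1}\cdots u^{(k-1)}_{c_p}
=\sum_{r_1,\dots,r_p}u^{(k)}_{r_1}\cdots u^{(k)}_{r_p}
M_{c_pr_p}\cdots M_{c_1r_1}.
\]
On $|0,\dots,0,n\rangle$ this says that
$[c_1\cdots c_p]_{k-1}\ot|n\rangle=[\Gamma^n_k(c_1\cdots c_p)]_k$. Therefore
\begin{equation}\label{span}
|b_1,\dots,b_\ell\rangle
=[\Gamma_\ell^{b_\ell}\cdots\Gamma_1^{b_1}\emptyset]_\ell .
\end{equation}

\smallskip
{\em Step 3}. Since $L^{(2)}_{rD}=\delta_{r,D}$, the last column of
(\ref{LLX}) for $V_1$ is $T_r\sX=\sX(1\ot u^{(\ell)}_r)$.
Together with (\ref{base}) and (\ref{span}) this proves (\ref{word}). \qed

\section{Proof of Theorem \ref{th:main}}\label{app:main}

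{\em Step 1. The intertwiner as an $L$ operator}.
We work in the module $V_1^{\ot N}$ with the vector $v=v_D^{\ot N}$ of weight
$-N\varpi_1$. It is killed by $f_1,f_2$ and $e_2$.
For $A=(a_1,\dots,a_\ell)\in\Z_{\ge0}^\ell$ put
$\bar A=(a_\ell,\dots,a_1)$ and
\[
w_A=L^{(i_1)}(a_1,0)\cdots L^{(i_\ell)}(a_\ell,0)\,v .
\]
By (\ref{wt}) its weight is $\nu_A=N\varpi_1-\sum_ka_k\beta_k$, where
$\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ runs through
\[
\alpha_1,\ 2\alpha_1+\alpha_2,\ \alpha_1+\alpha_2\qquad\text{or}\qquad
\alpha_1,\ 3\alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2,\
\alpha_1+\alpha_2 .
\]
The functions $h$ and $\deg$ do not involve the $0$th entry, so they make
sense for $A$. The list shows that $\langle h_2,\nu_A\rangle=h(A)$,
and that $\deg A$ is the coefficient of $\alpha_1$ in $\sum_ka_k\beta_k$.

Any given finite set of $w_A$'s is linearly independent for large $N$.
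Indeed, appending the letter $1=\sigma_\ell$ to a word does not change its
vector. So all the words in (\ref{span}) may be given the same length $N$.
On the other hand
\[
[r_1\cdots r_N]_\ell
=\sum_B\langle v^*_{r_1}\ot\cdots\ot v^*_{r_N},w_{\bar B}\rangle\,|B\rangle,
\]
where $v_r^*$ is the dual basis. Thus (\ref{span}) provides, for each $B$ and
all large $N$, a linear form that is $1$ on $w_{\bar B}$ and $0$ on all the
other $w_A$.

Now apply (\ref{LLX}) to $v\ot|b,0,\dots,0\rangle$. The operator $L_0$ acts
trivially on $v\ot\mathcal F_{q_2}$. Using (\ref{base}) and taking the
coefficient of $|a,A\rangle$, we find
\begin{equation}\label{key}
L^{(2)}(a,b)\,w_A=\sum_B\sX^{a,A}_{b,B}\,w_{\bar B}.
\end{equation}
The operator on the left changes weights by multiples of $\alpha_2$.
Hence $\sX^{a,A}_{b,B}=0$ unless $\deg A=\deg B$, and the right hand side of
(\ref{main}) has the same property. From now on we fix the value of $\deg$
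and take $N$ large. Let $\mathcal N$ be the space with the basis $w_A$ of
this degree, and define the involution $\rho$ of $\mathcal N$ by
$\rho\,w_A=w_{\bar A}$. Note that $h(\bar A)=-h(A)$.

\smallskip
{\em Step 2. The space $\mathcal N$ is stable under $e_2,f_2$, and}
\begin{equation}\label{ref}
\rho\,e_2\,\rho=f_2 .
\end{equation}
Let $x\in\mathcal N$ have $h_2$-weight $h$. By (\ref{key}), the vectors
$L^{(2)}(a,a+h\pm1)x$ lie in $\mathcal N$ for all large $a$.
By (\ref{Lmn}) they are polynomials in $q_2^a$, whose linear terms have the
coefficients $e_2x$ and $-q_2^hf_2x$. These therefore lie in $\mathcal N$.

On $\mathcal F_{q_2}\ot\mathcal N$ define
${\bf L}(|a\rangle\ot x)=\sum_b|b\rangle\ot L^{(2)}(a,b)x$, and define
${\bf M}$ in the same way from $M^{(2)}$.
By (\ref{key}), the matrix of $\rho{\bf L}$ is a block of the transpose of
$\sX$. So $\rho{\bf L}\rho={\bf L}^{-1}$ by Lemma \ref{le:inv}.
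Lemma \ref{le:M} says that ${\bf M}{\bf L}=1$. Hence
$\rho L^{(2)}(a,b)\rho=M^{(2)}(a,b)$ on $\mathcal N$.
Apply this to $x$ with $b=a-h+1$, and use (\ref{Lmn}) for $\mathcal N$ and its
twist by $\omega$. The terms linear in $q_2^a$ give (\ref{ref}).

\smallskip
{\em Step 3. Rank one identities}.
For $g\in\Z$ let $E^{(i)}_g$ be the operator acting as $e_i^{(-h-g)}$ on
vectors of $h_i$-weight $h$, and set
\begin{equation}\label{SE}
S^{(i)}_g=\sum_{s\ge0}(-q_i^{g+1})^sE^{(i)}_{g+s}f_i^{(s)} .
\end{equation}
Both operators send the weight $\nu$ to $\nu'=s_i\nu-g\alpha_i$.
Lemma \ref{le:L} shows that $S^{(i)}_g=0$ for $g<0$, and that on this
weight space
\begin{equation}\label{LS}
L^{(i)}(g,0)=q_i^{-g(g+h)}S^{(i)}_g=q^{(|\nu|^2-|\nu'|^2)/2}S^{(i)}_g
\qquad(g\ge0).
\end{equation}
We claim that, for all $g\in\Z$ and $s\ge 0$,
\begin{align}
E^{(i)}_g&=\sum_{t\ge0}q_i^{t(g+t)}S^{(i)}_{g+t}f_i^{(t)},\label{ES}\\
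f_i^{(s)}E^{(i)}_g&=\sum_{s'=0}^s\qb{g+s}{s-s'}_{q_i}
E^{(i)}_{g+s+s'}f_i^{(s')},\label{fE}\\
f_j^{(s)}E^{(i)}_g&=E^{(i)}_{g+a_{ij}s}f_j^{(s)}\qquad(j\ne i).\label{fE2}
\end{align}
Insert (\ref{SE}) into the right hand side of (\ref{ES}).
The coefficient of $E^{(i)}_{g+n}f_i^{(n)}$ is then
\[
(-q_i^{g+1})^n\sum_{t=0}^n(-1)^tq_i^{t(n-1)}\qb{n}{t}_{q_i},
\]
which is $\delta_{n,0}$ by (\ref{alt}).
The relation (\ref{fE}) is the case $n=-h-g$ of the rule
\[
f_i^{(s)}e_i^{(n)}=\sum_{t\ge0}\qb{s-n-h}{t}_{q_i}e_i^{(n-t)}f_i^{(s-t)}
\]
on vectors of $h_i$-weight $h$ \cite[23.1.3]{L}. For $n<0$ both sides vanish.
Finally (\ref{fE2}) expresses $[e_i,f_j]=0$.

\smallskip
{\em Step 4. The action of $f_2^{(s)}$}.
For $g\in\Z^{\ell+1}$ and $0\le k\le\ell$ put
\[
y^{[k]}_g=S^{(i_1)}_{g_1}\cdots S^{(i_k)}_{g_k}
E^{(i_{k+1})}_{g_{k+1}}\cdots E^{(i_\ell)}_{g_\ell}\,v,\qquad
z_g=y_g^{[\ell]} .
\]
These vectors do not depend on $g_0$, and we also write $z_A$.
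They are nonzero for only finitely many $(g_1,\dots,g_\ell)$, since these
numbers are determined by the weights of the partial products.
This justifies the rearrangements of sums below.
We have $z_g=0$ if one of $g_1,\dots,g_\ell$ is negative.
Also $z_g=y_g^{[\ell-2]}$, because at the last two places only the term $s=0$
of (\ref{SE}) acts.

Let $0\le k\le\ell-2$. Move $f_{i_k}^{(s_1)}$ to the right by
(\ref{fE2}) and (\ref{fE}) in turn, until it reaches $v$. The result is
\begin{equation}\label{line}
f_{i_k}^{(s_1)}E^{(i_{k+1})}_{g_{k+1}}\cdots E^{(i_\ell)}_{g_\ell}v
=\sum_{s_2,\dots,s_p}\Xi_k\,
E^{(i_{k+1})}_{g'_{k+1}}\cdots E^{(i_\ell)}_{g'_\ell}v
\end{equation}
in the notation (\ref{shift})--(\ref{Lam}). Combined with (\ref{SE}) and
(\ref{ES}) at the $k$th place, it gives
\[
y^{[k]}_g=\sum_{g'}\Lambda^-_k(g,g')\,y^{[k-1]}_{g'},\qquad
y^{[k-1]}_g=\sum_{g'}\Lambda^+_k(g,g')\,y^{[k]}_{g'}\qquad(1\le k\le\ell-2).
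\]
We expand $z_g$ in the $y^{[0]}$'s by the first formula, apply (\ref{line})
with $k=0$, and return to the $z$'s by the second. In view of (\ref{W}),
this proves for all $g\in\Z^{\ell+1}$ that
\begin{equation}\label{fz}
\begin{aligned}
(-q_2^{g_0+1})^sf_2^{(s)}z_g&=\sum_{g':\,g'_0=g_0+s}W^-(g,g')\,z_{g'},\\
q_2^{s(g_0+s)}f_2^{(s)}z_g&=\sum_{g':\,g'_0=g_0+s}W^+(g,g')\,z_{g'} .
\end{aligned}
\end{equation}

\smallskip
{\em Step 5. Conclusion}.
The factors in (\ref{LS}) telescope to
$w_A=q^{(|N\varpi_1|^2-|\nu_A|^2)/2}z_A$.
The weights of $\mathcal N$ differ by multiples of $\alpha_2$, so this factor
is $q_2^{-h(A)^2/4}$ up to a constant. In particular the $z_A$ form a basis
of $\mathcal N$, and $\rho\,z_A=z_{\bar A}$.
If one of $g_1,\dots,g_\ell$ is negative, the left hand sides of (\ref{fz})
vanish. This proves the last assertion of the theorem.

Write ${\bf a}=(a,A)$, ${\bf b}=(b,B)$ and $h=h(A)$.
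From (\ref{key}), (\ref{Lmn}) and (\ref{ref}) we have
\[
\sum_B\sX^{a,A}_{b,B}\,w_B=\sum_{r-s=b-a-h}(-1)^sq_2^{ar+(b+1)s}
f_2^{(r)}\rho\,f_2^{(s)}w_A .
\]
Every $B$ occurring here has $h(B)=2s-2r-h$. Thus
$(h(B)^2-h^2)/4=(r-s)(b-a)$, and in terms of the $z$'s the equation becomes
\[
\sum_B\sX^{a,A}_{b,B}\,z_B=\sum_{r-s=b-a-h}
q_2^{br}f_2^{(r)}\,\rho\,(-q_2^{a+1})^sf_2^{(s)}z_A .
\]
The first line of (\ref{fz}) produces the terms $W^-({\bf a},g)z_g$ with
$g\in\Z_{\ge0}^{\ell+1}$, $g_0=a+s$ and $h(g)=h-2s$.
For these, $\rho\,z_g=z_{\hat g}$ and $\hat g_0+r=b$.
The second line of (\ref{fz}) now applies to $z_{\hat g}$,
and the coefficient of $z_B$ is (\ref{main}). \qed

\section{Proof of Theorem \ref{th:K6}}\label{app:K6}

We evaluate (\ref{word}) for $C_2$. With $\Ap,\Am,\OK$ denoting the
oscillators on $\mathcal F_{q^2}$, the operators $T_r$ are
\begin{align*}
T_2&=\Am\ot\ap\ot\OK\ot\ok+\OK\ot\am\ot\Ap\ot\ok+\OK\ot\ok\ot1\ot\ap,\\
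T_3&=\Ap\ot\ok\ot1\ot\ap+\Ap\ot\am\ot\Ap\ot\ok-q^2\OK\ot\ap\ot\OK\ot\ok,\\
T_4&=1\ot\ap\ot1\ot\ap-q\,1\ot\ok\ot\Ap\ot\ok .
\end{align*}
They are the operators in the relations $\langle35\rangle$,
$\langle45\rangle$, $\langle55\rangle$ of \cite[App.~A]{KO},
and one checks that $T_3T_4=qT_4T_3$.
We use repeatedly that $YX=q^2XY$ implies
$(X+Y)^n=\sum_{x+y=n}\langle x,y\rangle X^xY^y$.

\smallskip
{\em Step 1}. We have $\Gamma_2^b\Gamma_1^i\emptyset=4^i3^b$.
The entries of $M^{(1)}$ that act on this word are
$M_{44}=\am$, $M_{43}=\ok$, $M_{34}=-q\ok$ and $M_{33}=\ap$.
In (\ref{Gam}) they are multiplied in the reverse order. So we are to expand
\[
(T_4\ot\am+T_3\ot\ok)^i\,(-qT_4\ot\ok+T_3\ot\ap)^b
\]
with the opposite product in the second component.
Both brackets have the form $X+Y$ with $YX=q^2XY$.
Expand them, let the second component act on $|j\rangle$, and
move $T_4$ to the left. This gives
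\begin{equation}\label{c1}
\begin{split}
\sK|a,i,b,j\rangle=\sum_{r,t}&(-1)^tq^{(i-r)(j-r)+t(i+j-2r+1)}
\langle r,i-r\rangle\langle t,b-t\rangle\frac{(q^2)_j}{(q^2)_{j-r}}\\
&\times T_4^{r+t}\,T_3^{i+b-r-t}\,T_2^{j+b-r-t}|a,0,0,0\rangle,
\end{split}
\end{equation}
where $0\le r\le\min(i,j)$ and $0\le t\le b$.

\smallskip
{\em Step 2}. We show by induction on $u$ that
\begin{equation}\label{c2}
T_2^u|a,0,0,0\rangle=\sum_{\substack{c+m+d=a\\ m+2d+n=u}}
q^{2c(d+n)+mn}\frac{(q^4)_a}{(q^4)_c}\langle m,n;d\rangle\,|c,m,d,n\rangle .
\end{equation}
The three terms of $T_2$ contribute the stated coefficient multiplied by
\[
\frac{q^{4d+2n}(1-q^{2m})}{1-q^{2u}},\qquad
\frac{q^{2n}(1-q^{4d})}{1-q^{2u}},\qquad
\frac{1-q^{2n}}{1-q^{2u}},
\]
and these add up to $1$.

\smallskip
{\em Step 3}. Write $T_3=U_1+U_2+U_3$ in the order displayed above, and put
$Z=q^4\Ap\OK\ot1\ot\Ap\OK\ot\ok^2$.
Using $\am\ap=q^2\ap\am+1-q^2$ we find
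\begin{gather*}
(U_2+U_3)U_1=q^2U_1(U_2+U_3),\qquad U_3U_2=q^2U_2U_3+(1-q^2)Z,\\
ZU_2=q^4U_2Z,\qquad U_3Z=q^4ZU_3 .
\end{gather*}
Hence
$U_3^\beta U_2=q^{2\beta}U_2U_3^\beta+q^{2\beta-2}(1-q^{2\beta})ZU_3^{\beta-1}$.
It follows that
\[
(U_2+U_3)^n=\sum_{\alpha+\beta+2s=n}\langle\alpha,\beta;s\rangle\,
U_2^\alpha Z^sU_3^\beta .
\]
Indeed, on multiplying by $U_2+U_3$ from the right, the induction step is
the identity
\[
(1-q^{2\beta})+q^{2\beta}(1-q^{4s})+q^{2\beta+4s}(1-q^{2\alpha})=1-q^{2n}.
\]
Therefore
\begin{equation}\label{c3}
T_3^w=\sum_{p+\alpha+\beta+2s=w}\langle p,\alpha,\beta;s\rangle\,
U_1^pU_2^\alpha Z^sU_3^\beta .
\end{equation}
Put $m_1=m_0+\beta-\alpha$. The monomial in (\ref{c3}) kills
$|c_0,m_0,d_0,n_0\rangle$ if $m_1<0$. Otherwise it sends this vector to
$|c_0+p+\alpha+s,\ m_1,\ d_0+\alpha+s,\ n_0+p\rangle$ multiplied by
\begin{equation}\label{c4}
(-1)^\beta q^{\beta(2c_0+2d_0+n_0+2)+2s(s+c_0+d_0+n_0+1)+\alpha n_0+pm_1}
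\frac{(q^2)_{m_1+\alpha}}{(q^2)_{m_1}} .
\end{equation}

\smallskip
{\em Step 4}. The two terms of $T_4$ also satisfy $YX=q^2XY$, so
\begin{equation}\label{c5}
\begin{split}
&T_4^{r+t}|c,m_1,d_1,n_1\rangle\\
&\qquad=\sum_{x+y=r+t}(-q^{m_1+n_1+1})^y\langle x,y\rangle\,
|c,m_1+x,d_1+y,n_1+x\rangle .
\end{split}
\end{equation}
Substitute (\ref{c2})--(\ref{c5}) into (\ref{c1}) and take the coefficient of
$|c,m,d,n\rangle$. This forces $m_1=m-x$, $n_1=n-x$ and the values of
$\beta,c_0,m_0,d_0,n_0$ in the theorem. The two constraints in (\ref{c2})
become (\ref{claw}), and we obtain (\ref{K6}). \qed

\begin{thebibliography}{99}

\bibitem{BG} A.~Berenstein and J.~Greenstein,
Canonical bases of quantum Schubert cells and their symmetries,
arXiv:1607.06033.

\bibitem{FG} C.~Fronsdal and A.~Galindo,
The dual of a quantum group,
Lett. Math. Phys. {\bf 27} (1993) 59--71.

\bibitem{GL} S.~Garoufalidis and T.~T.~Q.~L\^e,
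The colored Jones function is $q$-holonomic,
Geom. Topol. {\bf 9} (2005) 1253--1293.

\bibitem{InK} R.~Inoue and A.~Kuniba,
Solutions of 3D reflection equation from quantum cluster algebra
associated with symmetric butterfly quiver, arXiv:2512.22004.

\bibitem{IK} A.~P.~Isaev and P.~P.~Kulish,
Tetrahedron reflection equations,
Mod. Phys. Lett. A {\bf 12} (1997) 427--437.

\bibitem{KV} M.~M.~Kapranov and V.~A.~Voevodsky,
2-categories and Zamolodchikov tetrahedra equations,
Proc. Sympos. Pure Math. {\bf 56}, Part 2 (1994) 177--259.

\bibitem{K} A.~Kuniba,
Matrix product solutions to the $G_2$ reflection equation,
arXiv:1804.04305.

\bibitem{KM} A.~Kuniba and S.~Maruyama,
A polynomial formula for the solution of 3D reflection equation,
arXiv:1411.7763.

\bibitem{KO} A.~Kuniba and M.~Okado,
Tetrahedron and 3D reflection equations from quantized algebra of functions,
J. Phys. A {\bf 45} (2012) 465206, arXiv:1208.1586.

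\bibitem{KOY} A.~Kuniba, M.~Okado and Y.~Yamada,
A common structure in PBW bases of the nilpotent subalgebra of
$U_q(\mathfrak g)$ and quantized algebra of functions,
SIGMA {\bf 9} (2013) 049.

\bibitem{L} G.~Lusztig,
{\em Introduction to quantum groups}, Birkh\"auser (1993).

\bibitem{O} H.~Oya,
Representations of quantized function algebras and the transition matrices
from canonical bases to PBW bases, arXiv:1501.01416.

\bibitem{So} Ya.~S.~Soibelman,
The algebra of functions on a compact quantum group, and its representations,
Leningrad Math. J. {\bf 2} (1991) 161--178.

\bibitem{T} T.~Tanisaki,
Modules over quantized coordinate algebras and PBW-bases,
J. Math. Soc. Japan {\bf 69} (2017) 1105--1156.

\bibitem{Zam} A.~B.~Zamolodchikov,
Tetrahedra equations and integrable systems in three-dimensional space,
Soviet Phys. JETP {\bf 52} (1980) 325--336.

\end{thebibliography}

\end{document}
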